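\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\ph}{{\varphi}}
\newcommand{\ep}{{\varepsilon}}
\newcommand{\al}{{\alpha}}
\newcommand{\De}{{\Delta}}
\newcommand{\Ga}{{\Gamma}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\SB}{{\mathrm{SB}}}
\newcommand{\UB}{{\mathrm{UB}}}
\newcommand{\bd}{{\partial}}
\DeclareMathOperator{\Int}{Int}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\itm}{\par\smallskip\noindent}

\title[$n$-dimensional links fit into a minimal universal book]
{All $n$-dimensional links in $(n+2)$-space\\ fit into a minimal universal book}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The universal book $\UB_n$ is the product of a segment and the cone over the $(n-1)$-skeleton of an $(n+1)$-simplex.
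We prove that every compact $n$-dimensional polyhedron in $\R^{n+2}$, in particular every $n$-dimensional link, is isotopic into $\UB_n$.
The book divides a neighbourhood of its axis into $n+2$ parts, and no compact $(n+1)$-dimensional polyhedron with fewer local parts contains all links.
For $n=2$, the book over a graph in the 2-sphere contains all 2-links if and only if the graph contains a subdivision of $K_4$.
This replaces the hexabasic book of Kearton and Kurlin by the smallest possible one.
\end{abstract}

\maketitle

%===================================================

\section{Introduction}

\subsection{Brief summary}
\noindent
\smallskip

Classical links and spatial graphs can be drawn in a book with 3 pages \cite{Dyn,Kur}.
Kearton and Kurlin \cite{KK} found a 3-dimensional book with 9 pages that contains all surfaces in 4-space up to isotopy.
We give such a book in every dimension.
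It contains singular polyhedra as well as manifolds, and none of its pages can be removed.
For surfaces it has 6 pages.

\subsection{The universal book containing $n$-dimensional links}
\noindent

\head{Definition 1.1.}
Take a simplex with $m$ vertices in $\R^{m-1}$.
For $0\le k\le m-2$, the \emph{simplex book} $\SB^k_m$ is the cone from the barycentre over the $(k-1)$-skeleton of the simplex, so $\SB^0_m$ is a point.
The \emph{universal book} is
$$\UB_n=\SB^n_{n+2}\times[-1,1]\subset\R^{n+2}.$$
It has $\binom{n+2}{2}$ \emph{pages} of dimension $n+1$, one for each $(n-1)$-face of the simplex.
If $\Ga$ is a finite graph in the boundary of a tetrahedron and $C\Ga$ is the cone over $\Ga$ from the barycentre, then $C\Ga\times[-1,1]\subset\R^4$ is the \emph{book over} $\Ga$.
\medskip

Thus $\UB_1$ is the 3-page book and $\UB_2$ is the book over the complete graph $K_4$.
The polyhedron of \cite{KK} is the book over $K_5$ minus an edge, and the cone over this graph is called the hexabasic book there.

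All manifolds, embeddings, homeomorphisms and paths in sections 1--4 are piecewise linear (PL).
The standard PL facts that we need are listed in the Appendix.

\head{Definition 1.2.}
An \emph{$n$-link} is a closed $n$-dimensional submanifold of $\R^{n+2}$, not necessarily connected or orientable.
An \emph{isotopy} is an ambient isotopy with compact support.
The \emph{local parts} of a polyhedron $U\subset\R^m$ at a point $x$ are the components of $B-U$, where $B$ is a sufficiently small open ball centred at $x$.
\medskip

Smooth links are included by taking a smooth triangulation.
In that case the isotopy is piecewise smooth, and the final link may have corners.

\subsection{Main results}
\noindent

\head{Theorem 1.3.}
Any compact polyhedron of dimension at most $n$ in $\R^{n+2}$, in particular any $n$-link, is isotopic to a subpolyhedron of $\UB_n$.
More generally, for any finite simplicial complex $K\subset\R^m$, $m\ge2$, a single isotopy moves the $k$-skeleton of $K$ into $\SB^k_m\times[-1,1]$ for all $k=0,\dots,m-2$.
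\medskip

The case $n=1$ is the 3-page embedding theorem for links \cite{Dyn} and graphs \cite{Kur}.
The case $n=2$ strengthens \cite[Theorem~1.3]{KK}, because $K_5$ minus an edge contains $K_4$.
In higher dimensions the closest result known to us is due to Boege, Hinojosa and Verjovsky \cite{BHV}.
They move any smooth $n$-link with trivial normal bundle into the $n$-skeleton of the cubical lattice, which is an infinite polyhedron.
The next two theorems show that Theorem~1.3 is sharp.

\head{Theorem 1.4.}
Let $U\subset\R^{n+2}$, $n\ge1$, be a compact polyhedron of dimension at most $n+1$.
Suppose that every $n$-link consisting of tori is isotopic into $U$.
Then $U$ has at least $n+2$ local parts at all points of some segment.
In particular, $\dim U=n+1$, and $U$ cannot be the union of a proper subset of the pages of $\UB_n$.

\head{Theorem 1.5.}
For a finite graph $\Ga$ in the 2-sphere the following are equivalent:
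\itm (i) every compact 2-dimensional polyhedron in $\R^4$ is isotopic into the book over $\Ga$;
\itm (ii) the 2-twist-spun trefoil is isotopic into the book over $\Ga$;
\itm (iii) $\Ga$ contains a subdivision of $K_4$.
\medskip

For instance, no finite union of 3-dimensional half-spaces with a common boundary plane contains the 2-twist-spun trefoil.
We do not classify universal polyhedra of other shapes, and for $n\ge3$ our lower bound concerns links rather than knotted spheres.

The proof in \cite{KK} realises a finite list of moves on cross-sections of a surface.
We use no such list.
Instead we regard $\UB_n$ as the wall between $n+2$ coloured regions.
The key step, Proposition~3.1, takes a wall that only looks locally like $\UB_n$, makes it vertical and folds it into $\UB_n$.
The same step, applied to the links of simplices, then builds such a wall through any polyhedron of codimension 2.

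\pf{Outline.}
Section~2 introduces colourings and their walls.
Walls are folded in section~3, and Theorem~1.3 is proved in section~4.
Theorems~1.4 and 1.5 are proved in section~5.

%===================================================

\section{Representing books by simple colourings}

\subsection{Colourings, walls and thin polyhedra}
\noindent
\smallskip

The local model below is the usual one for simple polyhedra and is also known as the tropical hyperplane.

\head{Definition 2.1.}
A \emph{colouring} $c$ of a polyhedron is a cover by finitely many closed subpolyhedra $R_j$, called \emph{regions}.
Put $c(x)=\{j: x\in R_j\}$ and $R_J=\bigcap_{j\in J}R_j$.
The \emph{wall} $W(c)$ consists of the points with at least 2 colours.

For a finite set $J$ let $V_J=\R^J/\R(1,\dots,1)$, and write $V_r$ if $|J|=r$.
In the \emph{standard} colouring, a point $z\in V_J$ has the colour $j$ if the number
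$$a_j=\max_i z_i-z_j$$
is zero.
Products are coloured by their first factor.
A colouring $c$ is \emph{simple} at $x$ if a colour-preserving homeomorphism takes a neighbourhood of $x$ onto an open subset of $V_{c(x)}\times\R^q$ for some $q\ge0$.
\medskip

The standard colouring is simple everywhere, so simplicity is an open condition.
Where $c$ is simple, $R_J$ is a manifold of codimension $|J|-1$ whose boundary consists of its points with further colours.
Let $e_j$ be the basis vectors of $\R^m$, so that $z=-\sum a_je_j$ in $V_m$.
We identify $\R^{m-1}$ with $V_m$ so that the simplex of Definition~1.1 has the vertices $-e_j$.
Then \emph{$\SB^k_m$ is the set of points of this simplex with at least $m-k$ colours}.

\head{Claim 2.2.}
The following operations preserve simplicity:
\itm (i) merging several regions into one;
\itm (ii) multiplying by $\R$ and cutting one region $R_j\times\R$ into two at some level.

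\pf{Proof.}
The map
$$(z_1,\dots,z_{r+1})\mapsto\big((z_1,\dots,z_{r-1},\max\{z_r,z_{r+1}\}),\ z_{r+1}-z_r\big)$$
is a homeomorphism $V_{r+1}\to V_r\times\R$.
It takes the $j$th region to $R_j\times\R$ for $j<r$, and the last two regions to the two halves of $R_r\times\R$.
This proves both statements.
\qed

\head{Claim 2.3.}
Let $c,c'$ be simple at $x$ and let $W(c)\subset W(c')$ near $x$.
Then there is a map $\ph:c'(x)\to c(x)$ such that $c(y)=\ph(c'(y))$ for all $y$ near $x$.
In particular, $\ph$ is onto and $|c'(x)|\ge|c(x)|$.

\pf{Proof.}
In a small convex chart of $c'$, the points with $c'(y)=\{j\}$ form a connected set that misses $W(c)$.
So this set has a single colour $\ph(j)$ in $c$.
The union of these sets is dense in the chart, and each region of $c$ or $c'$ is locally the closure of its interior.
Taking closures gives the formula.
\qed

\head{Definition 2.4.}
Let $X$ be a compact polyhedron in the interior of a coloured manifold.
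An \emph{exit path} from $x\in X$ is a path that starts at $x$, ends outside $X$ and has a constant set of colours.
We call $X$ \emph{thin} if, at every point of $X$, the colouring is simple and there is an exit path.
\medskip

By stopping an exit path just after it first leaves $X$, we can keep it in any given neighbourhood of $X$.
A compact subpolyhedron of a thin polyhedron is thin.

\head{Claim 2.5.}
If $X\subset M$ is thin and $A\subset M$ is finite, then a colour-preserving homeomorphism of $M$ moves $X$ off $A$.

\pf{Proof.}
It suffices to move $A$ off $X$.
Take an embedded exit path from a point of $A\cap X$, lying where the colouring is simple.
Start it at its last point in $A\cap X$ and stop it just before the next point of $A$, if there is one.
In a chart $V_J\times\R^q$ at any of its points, the path lies in $0\times\R^q$.
Regard a small convex box in the chart as a cone with apex in $0\times\R^q$.
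Moving the apex within $0\times\R^q$ preserves the $V_J$-coordinate and hence all colours.
Finitely many such moves push the start of the path to its end and fix the rest of $A$.
This decreases $|A\cap X|$.
\qed

\subsection{Recolouring the centre of a cone}
\noindent
\smallskip

The \emph{inner half} of a cone $v*L$ is its image under the homothety with centre $v$ and ratio $1/2$.
The \emph{outer half} is the closure of the rest.

\head{Lemma 2.6.}
Let a sphere $L$ be covered by subpolyhedra $L_i$, $i\in J$.
For non-empty $G\subset J$ assume that $L_G=\bigcap_{i\in G}L_i$ has codimension $|G|-1$ and is
\itm (a) a ball with the boundary $\bigcup_{G'\supsetneq G}L_{G'}$ if $G\ne J$;
\itm (b) a sphere, possibly the empty sphere of dimension $-1$, if $G=J$.
\itm Colour $v*L$ by the regions $v*L_i$.
Form a second colouring by restricting these regions to the outer half and adding the inner half to one of them, say the $j$th.
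Then a homeomorphism fixed on $L$ takes the first colouring to the second.

\pf{Proof.}
We may assume $|J|>1$.
In the first colouring the sets $R_G=v*L_G$ are balls, and
$$\bd R_G=L_G\cup\bigcup_{G'\supsetneq G}R_{G'}.\eqno(1)$$
Identify the outer half with $L\times[0,1]$ as in Claim~A.1, where $L=L\times0$.
In the second colouring
$$R_G=L_G\times[0,1]\ \mbox{ if } j\notin G,\qquad
R_G=(L_G\times[0,1])\cup(L_{G-j}\times1)\ \mbox{ if } j\in G,$$
where $L_\emptyset\times1$ stands for the inner half.
A set of the latter kind is a ball with a collar attached along a face or along its whole boundary.
So all these sets are balls by Claim~A.3, and by (a) and (b) their boundaries are again given by (1).
Extend the identity of $L$ over the balls $R_G$ by coning, in order of decreasing $|G|$.
\qed

%===================================================

\section{Folding walls into the universal book}

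This section proves the following statement.

\head{Proposition 3.1.}
Let $X$ be a thin polyhedron in a $d$-ball $M$ with a colouring $c$, where $d\ge2$.
Then there is an embedding $M\to V_d\times\R$ that takes the part of $W(c)$ in some neighbourhood of $X$ into the standard wall.
\medskip

Let $\De=\{z\in\R^d: z_j\ge0,\ \sum z_j=1\}$ and let $I$ be a segment.
Let $T_N$ be the $N$th barycentric subdivision of $\De$.
The stars in $T_{N+1}$ of the vertices of $T_N$ form a colouring of $\De$, whose wall is denoted by $Y_N$.
The projection $\De\to V_d$ is an embedding and takes $Y_0$ into the standard wall.
So Proposition~3.1 is obtained by composing the maps of Lemmas~3.2, 3.3 and 3.4.

\subsection{A wall can be made vertical near a thin polyhedron}
\noindent
\smallskip

A colouring of an open subset of $\De\times I$ is \emph{vertical} if $c(y,t)$ is locally independent of the height $t$.

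\head{Lemma 3.2.}
In the setting of Proposition~3.1, one can embed $M$ into the interior of $\De\times I$ so that $c$ is vertical near $X$.

\pf{Proof.}
Embed $M$ into the interior of $\De\times\R$.
Cut $\De\times\R$ into convex cells by finitely many hyperplanes, so that all regions are unions of cells.
After a generic linear shear $(y,t)\mapsto(y,t+\ell(y))$, the vertices have distinct heights and $t$ is non-constant on every other cell.
By Claim~2.5 we may assume that $X$ contains no vertex.

For a vertex $v=(y_v,t_v)$ choose a small $(d-1)$-simplex $Q$ around $y_v$ whose bounding hyperplanes are in general position to the cross-sections of the cells at the height $t_v$.
Cut the cells further by the corresponding vertical hyperplanes.
No new vertex has the height $t_v$.
Indeed, a new vertex in an open $k$-cell lies on at least $k$ new hyperplanes, while the cross-section of this cell has dimension $k-1$.
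Hence, for small $\delta$, the slab $|t-t_v|\le\delta$ contains no old or new vertex other than $v$.
Choose these slabs disjoint and the \emph{boxes} $(Q\cap\De)\times[t_v-\delta,t_v+\delta]$ disjoint from $X$.
Take $I$ so long that $\De\times I$ contains all the slabs.
The rest of $\De\times I$ consists of slabs without vertices, in which we use the original cells.

A convex cell without vertices in a slab meets the slab in a polytope that is combinatorially the product of its bottom cross-section and a segment.
Apply Claim~A.1 to these polytopes, omitting those that meet $\Int Q\times\R$ if the slab has a box.
Then extend over the remaining faces of the box by coning.
For each slab we get a homeomorphism that is the identity on the bottom, preserves the top, and takes each vertical segment either into one open cell or into the box.

Stack these homeomorphisms from the bottom upwards, precomposing each with $g\times\id$, where $g$ is the map already constructed on its bottom.
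This gives a homeomorphism $H$ of $\De\times I$.
Colours are constant on open cells, so $c\circ H$ is vertical in $H^{-1}(\Int M)$ outside the preimages of the boxes.
The required embedding is $H^{-1}$.
\qed

\subsection{A vertical wall can be pushed into a barycentric wall}
\noindent
\smallskip

The projections to $\De$ of different sheets of a vertical wall may cross each other.
The next lemma moves all of them into the same wall $Y_N$.

\head{Lemma 3.3.}
Let $c$ be simple and vertical near a compact set $X\subset\Int(\De\times I)$.
Then, for some $N$, a homeomorphism of $\De\times I$ takes the part of $W(c)$ in a neighbourhood of $X$ into $Y_N\times I$.

\pf{Proof.}
Cover $X$ by the interiors of finitely many prisms $C\times I'$ in which $c$ is simple and independent of $t$.
Each prism defines a colouring of its base $C\subset\Int\De$.
There is an iterated derived subdivision $T$ of $\De$, of arbitrarily small mesh, in which the regions of all these colourings are subcomplexes.
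Indeed, as in \cite[Chapter~1]{Zee1}, any half-space cuts out a subcomplex after one derived subdivision, if the new vertices are put on its boundary hyperplane whenever possible.

Let $T'$ be the barycentric subdivision of $T$, with the vertices $\hat\tau$ and the dual cells $D(\tau)$.
Define a derived subdivision $T''$ of $T'$ as follows.
For $\tau_0<\dots<\tau_k$, the new vertex of the simplex $\hat\tau_0\dots\hat\tau_k$ is the midpoint between $\hat\tau_0$ and the new vertex of $\hat\tau_1\dots\hat\tau_k$.
Let $H_\tau$ be the star of $\hat\tau$ in $T''$.
For $\tau\not\subset\bd\De$ our choice gives the following description.
\itm $(*)$ The set $H_\tau\cap D(\tau)$ is the inner half of the cone $D(\tau)=\hat\tau*\bd D(\tau)$.
For $\rho>\tau$, the set $H_\rho\cap D(\tau)$ is the outer half of the cone over $H_\rho\cap\bd D(\tau)$.
The other stars miss $D(\tau)$.
\smallskip

Subdivide $I$.
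The products of the dual cells with the cells of $I$ form a ball complex.
Let $P$ be the union of its closed cells that meet $X$.
Then $P$ is a neighbourhood of $X$.
If the meshes are small, each cell of $P$ lies in the interior of one of the prisms.

Order the colours.
If $D(\tau)\times t\subset P$, then $D(\tau)$ has two colourings.
The first is $c_t=c(\cdot,t)$.
The second, $c'_t$, gives each set $H_\rho\cap D(\tau)$, $\rho\ge\tau$, the colour $\min c(\hat\rho,t)$.
The regions of $c_t$ come from subcomplexes of $T$, so they are cones with apex $\hat\tau$.
By Claim~A.3 the intersections of these subcomplexes are manifolds near $\hat\tau$, with the codimensions and boundaries stated after Definition~2.1.
By Claim~A.2 the colouring $c_t$ satisfies the assumptions of Lemma~2.6 with $J=c(\hat\tau,t)$.

We define homeomorphisms $g_t$ of the cells $D(\tau)$, taking $c_t$ to $c'_t$, by induction on the dimension of the cell.
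First apply Lemma~2.6 with $j=\min J$.
Then apply the cone over the homeomorphism already defined on $\bd D(\tau)$.
By $(*)$ the result is $c'_t$.
Fix one homeomorphism from Lemma~2.6 for each $\tau$ and each colouring of $D(\tau)$ that occurs.
Then $g_t$ is independent of $t$ on each cell of $P$.
So $g(y,t)=(g_t(y),t)$ is a homeomorphism of $P$ preserving all cells, and it extends to $\De\times I$ by Claim~A.1.

The image $g(W(c)\cap P)$ lies in $Y\times I$, where $Y$ is the wall between the stars $H_\tau$.
Finally, $T'$ is an $N$th derived subdivision of $\De$ for some $N$, and the natural simplicial isomorphism $T''\to T_{N+1}$ takes $Y$ to $Y_N$.
\qed

\subsection{Any barycentric wall can be folded into the book}
\noindent

\head{Lemma 3.4.}
For each $N$, some embedding $\De\times I\to\De\times I$ takes $Y_N\times I$ into $Y_0\times I$.

\pf{Proof.}
It suffices to take $Y_N\times I$ into $Y_{N-1}\times I$ for $N\ge1$.
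The wall of a subcomplex $A$ of $T_N$ will mean $Y_N\cap A$, which is the union of the dual cells $D(\tau,A)$ with $\dim\tau\ge1$.
Products and doubles carry the product and doubled walls.

\pf{Step 1: one fold.}
Let a convex $(d-1)$-polytope $P$ be a subcomplex of $T_N$, and let $2P$ be its double along a facet $F$.
We construct an embedding $2P\times I\to P\times I$ that takes the wall into the wall.

Let $F'$ be the union of the other facets and put $P^+=P\cup(F\times[0,1])$, where $F=F\times0$.
The cells $D(\tau,P)$, $D(\tau,F')$, $D(\tau,F)$, $D(\tau,\bd F)$ form a ball complex on $P$.
The corresponding balls
$$D(\tau,P)\cup(D(\tau,F)\times[0,1]),\qquad D(\tau,F')\cup(D(\tau,\bd F)\times[0,1]),$$
$$D(\tau,F)\times1,\qquad D(\tau,\bd F)\times1$$
form an isomorphic complex on $P^+$, where $D(\tau,A)=\emptyset$ if $\tau\not\subset A$.
By Claim~A.1 there is a wall-preserving homeomorphism $P\to P^+$ with $x\mapsto(x,1)$ on $F$.
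So we may replace $P$ by $P^+$, and $2P$ by $P\cup(F\times[0,2])\cup P$.

Bend a rectangle into the shape of the letter U.
That is, take an embedding $u:[0,2]\times I\to[0,1]\times I$ with $u(0,t)=(0,u_0(t))$ and $u(2,t)=(0,u_2(t))$, such that no other point goes to $0\times I$.
The maps $\id_P\times u_0$, $\id_F\times u$, $\id_P\times u_2$ together give the required embedding into $P^+\times I$.

\pf{Step 2: sorting the coordinates by folds.}
Put $z_0=1$.
For $2\le k\le d$ and $0\le j<k$ consider the convex subcomplexes
$$P_{k,j}=\{z\in\De:\ z_1\ge\dots\ge z_{k-1},\ z_k\le z_j\}.$$
Then $P_{2,0}=\De$, and $P_{k,k-1}=P_{k+1,0}$ for $k<d$.
For $j\ge1$ the hyperplane $z_k=z_j$ cuts $P_{k,j-1}$ into $P_{k,j}$ and the part where $z_j\le z_k\le z_{j-1}$.
The transposition of $z_j$ and $z_k$ preserves $Y_N$ and maps the second part into $P_{k,j}$.
Hence $P_{k,j-1}$ embeds into a double of $P_{k,j}$, with the wall going into the wall.
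Step~1 now gives such an embedding $P_{k,j-1}\times I\to P_{k,j}\times I$.

The composition of all these maps embeds $\De\times I$ into $P_{d,d-1}\times I$.
Since $P_{d,d-1}$ is a simplex of $T_1$, an affine isomorphism $P_{d,d-1}\to\De$ takes its wall to $Y_{N-1}$.
\qed

%===================================================

\section{Embedding polyhedra of codimension two}

\subsection{A wall through a thin polyhedron extends over the cone}
\noindent
\smallskip

The cone over a simple colouring is rarely simple at the apex.
Proposition~3.1 lets us pass to the standard colouring before we reach the apex.

\head{Lemma 4.1.}
Let $L$ be a triangulated $d$-sphere, $d\ge1$, with a colouring $c$.
Let $X\subset L$ be a thin subcomplex of dimension at most $d-2$, possibly empty.
Then $c$ extends to a colouring of the ball $D=v*L$ such that
\itm (a) the colouring is a product in a collar of $L$;
\itm (b) at each point of $(v*X)-L$ the colouring is simple, and there is an exit path from $v*X$ lying in $\Int D$;
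\itm (c) $v$ has $d+1$ colours, and if all points of a non-empty subcomplex $A\subset X$ have at least $r$ colours, then so do all points of $v*A$.

\pf{Proof.}
Consider the bipyramid
$$B=\{(z,t)\in V_{d+1}\times\R:\ \textstyle\sum a_j+|t|\le1\}$$
with the standard colouring by $d+1$ new colours.
Let $c'$ be the induced colouring of $\bd B$ and let $S_j$ be its regions.
Near a point of $\bd B$ with the set of colours $J$, the numbers $a_j$, $j\in J$, describe a point of $V_J$, and the other coordinates are $t$ and $a_j$, $j\notin J$.
One of the latter is non-zero and can be eliminated using the equation of $\bd B$.
Hence $c'$ is simple.
Every point of $\bd B$ other than the poles $(0,\pm1)$ can be moved arbitrarily close to a pole without changing its colours.

The point $(-e_1,0)$ has $d$ colours, so it has a chart in $V_d\times\R$ that misses the poles.
If $X\ne\emptyset$, apply Proposition~3.1 to a ball $M\subset L$ with $X\subset\Int M$, and shrink the image into this chart by a homothety.
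By Claim~A.3 and coning, the embedding extends to a homeomorphism $L\to\bd B$.
If $X=\emptyset$, take any homeomorphism.
Identify $L$ with $\bd B$ in this way.
Then $W(c)\subset W(c')$ near $X$.
Moreover, $X$ misses the poles and is therefore thin for $c'$.

By Claim~A.1 identify $D$ with $(L\times[0,1])\cup B$, where $\bd D=L\times0$ and $\bd B=L\times1$, so that $v*A$ becomes $(A\times[0,1])\cup(0*A)$ for every subcomplex $A\subset L$.
Keep the standard colouring on $B$.
Choose distinct levels $s_j\in(0,1)$, one for each new colour, and give $S_j\times[s_j,1]$ the colour $j$.
Give an old colour $i$ to the closure of
$$(R_i\times[0,1])-\textstyle\bigcup_j(S_j\times[s_j,1]).$$
Property (a) is clear.

Let $x\in X$ and take $\ph:c'(x)\to c(x)$ from Claim~2.3.
Near $x\times[0,1]$, the column $S_j\times[0,1]$ has the colour $\ph(j)$ below $s_j$ and the colour $j$ above $s_j$.
So, near any point $(x,s)$, the colouring of $L\times[0,1]$ is obtained from $c'$ by cutting at most one column and then merging or renaming colours.
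For $0<s<1$ it is simple by Claim~2.2.
It is also simple in $\Int B$, and along $\bd B$, which has a product collar on each side.

Take an exit path from $x$ for $c'$ that stays near $X$.
The map $\ph$ is locally constant, hence constant, along this path.
So the copies of the path in $L\times s$ and in the spheres homothetic to $\bd B$ are exit paths from $v*X$.
The segment from $0$ towards a pole is an exit path from the apex.
This proves (b).

For each $i\in c(x)$ choose $j\in\ph^{-1}(i)$.
The point $(x,s)$ has at least one of the colours $i,j$, and these pairs are disjoint for different $i$.
So $(x,s)$ has at least $|c(x)|$ colours.
The points of the segment $0*x\subset B$ have at least $|c'(x)|\ge|c(x)|$ colours, which proves (c).
\qed

\subsection{Any polyhedron of codimension two is isotopic into the book}
\noindent

\pf{Proof of Theorem 1.3.}
The first statement is the case $m=n+2$, $k=n$ of the second.

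\pf{Step 1.}
Take an $m$-simplex $M\subset\R^m$ containing $K$ in its interior, and regard $M$ as a facet of the boundary $S^m$ of an $(m+1)$-simplex.
Choose a triangulation $T$ of $S^m$ containing a subdivision of $K$.
The $k$-skeleton $T^k$ contains the $k$-skeleton of $K$.
Put $X=T^{m-2}$.
A dual cell $D(\tau)$ misses $T^k$ if $\dim\tau>k$.
Otherwise it meets $T^k$ in the cone from $\hat\tau$ over $T^k\cap\bd D(\tau)$.

\pf{Step 2.}
We colour the dual cells $D$ in order of increasing dimension, so that
\itm (a) the colouring of $D$ is a product in a collar of $\bd D$;
\itm (b) at each point of $X\cap\Int D$ the colouring of $D$ is simple, and there is an exit path from $X$ in $\Int D$;
\itm (c) each point of $T^k\cap D$, $k\le m-2$, has at least $m-k$ colours.
\smallskip

First we check that if a closed manifold $L$ is a union of cells coloured in this way, then $X\cap L$ is thin in $L$.
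Exit paths are given by (b).
Let $x\in X\cap\Int D$, where $D\subset L$, and let $O$ be a small open ball around $x$ in $\Int D$.
Add the cells of $L$ containing $D$ one at a time, in order of increasing dimension.
At each stage $x$ has a neighbourhood $O\times Z$, coloured by the first factor, which meets each cell in the product of $O$ and a subpolyhedron of $Z$.
Indeed, if the boundary of the next cell meets this neighbourhood in $O\times Z'$, then by (a) we only have to attach $Z'\times[0,\ep)$ to $Z$.
At the end $O\times Z$ is open in $L$, so $Z$ is a manifold by Claim~A.3.
Hence the colouring of $L$ is simple at $x$.

Now give all cells of dimensions 0 and 1 a single common colour.
They miss $X$.
If $\dim D(\tau)\ge2$ and $\bd D(\tau)$ is already coloured, then $X\cap\bd D(\tau)$ is thin of codimension at least 2, and Lemma~4.1 extends the colouring over $D(\tau)$.
Conditions (a)--(c) follow from that lemma, because the apex gets $m-\dim\tau$ colours.
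In the end we have a colouring of $S^m$ that satisfies (c) and for which $X$ is thin.

\pf{Step 3.}
The $(m-2)$-skeleton of $K$ is thin in $M$.
Let $h:M\to V_m\times\R=\R^m$ be the embedding given by Proposition~3.1.
By (c) and Claim~2.3, $h$ takes each point of the $k$-skeleton of $K$ to a point with at least $m-k$ standard colours.
After a homothety, the image of this skeleton lies in $\SB^k_m\times[-1,1]$ for every $k\le m-2$.
After the reflection $t\mapsto-t$, if necessary, $h$ preserves orientation.
By Claim~A.4 it is realised by an isotopy of $\R^m$.
\qed

%===================================================

\section{Minimality of the universal book}

\subsection{Any universal polyhedron has $n+2$ local parts}
\noindent
\smallskip

We start with a local version of the classical cup-length estimate for the Lusternik--Schnirelmann category.

\head{Lemma 5.1.}
Let $U\subset\R^m$ be a compact polyhedron with empty interior.
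Let $E\supset\R^m-U$ be an open set, at each point of which $U$ has at most $r$ local parts.
If $b_1,\dots,b_r\in H^1(E;\R)$ vanish on $\R^m-U$, then $b_1\cdots b_r=0$.

\pf{Proof.}
Represent $(b_1,\dots,b_r)$ by a closed $\R^r$-valued 1-form $\omega$.
Then $\omega=dF$ on $\R^m-U$.
Cover $E$ by open balls $B\subset E$ such that $B-U$ has at most $r$ components.
Take a locally finite cover by smaller balls $O_\al$ such that, for every $x$, all $O_\al$ containing $x$ lie in one ball $B$.
Let $\rho_\al$ be a subordinate smooth partition of unity.
Choose $p_\al\in O_\al-U$ and let $G_\al$ be the primitive of $\omega$ on $O_\al$ with $G_\al(p_\al)=F(p_\al)$.
The form $\omega$ is cohomologous to
$$\omega'=\omega-d\sum\rho_\al G_\al=-\sum G_\al\,d\rho_\al.$$

Fix $x$, the corresponding ball $B$ and a primitive $G$ of $\omega$ on $B$.
If $x\in O_\al$, then $G_\al=G+k_\al$, where $k_\al=(F-G)(p_\al)$.
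The function $F-G$ is locally constant on $B-U$, so these vectors $k_\al$ take at most $r$ values.
Since $\sum d\rho_\al=0$, the linear map $\omega'_x=-\sum k_\al\,d\rho_\al$ takes values in the span of their differences, which has dimension less than $r$.
So the wedge product of the $r$ components of $\omega'$ is zero.
\qed

\pf{Proof of Theorem 1.4.}
\pf{Step 1: a test link.}
Embed the tube $\T^n\times D^2$ into $\R^{n+2}$, where $\T^n$ is the $n$-torus.
Use the angles $\theta_1,\dots,\theta_n$ and the complex coordinate $w$, $|w|\le1$.
Fix $0<r_1<\dots<r_{n+1}<1/4$ and put
$$\zeta_0=0,\qquad \zeta_j=r_je^{i\theta_j}\ \mbox{ for }1\le j\le n,\qquad \zeta_{n+1}=r_{n+1}.$$
The tori $w=\zeta_j$ form an $n$-link.
For $n=2$ it is a torus-covering link in the sense of \cite{Nak}.
For $0\le j\le n$, the function $f_j=(w-\zeta_j)/(w-\zeta_{n+1})$ satisfies $|f_j-1|<1$ on the boundary of the tube.
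Extend it continuously outside the tube, keeping this inequality.
We get a map from the complement of the link to $\C-0$, and so a 1-dimensional cohomology class $b_j$ that vanishes outside the tube.
On an $(n+1)$-torus $|w|=\ep<r_1$, the maps $f_0,f_1,\dots,f_n$ are homotopic to $w,e^{i\theta_1},\dots,e^{i\theta_n}$.
So $b_0\cdots b_n$ has the value $\pm1$ on this torus.

\pf{Step 2: many copies.}
The number of local parts is constant on each open simplex of a triangulation of $U$.
So, if the required segment does not exist, the set $A$ of points with more than $n+1$ local parts is finite.
Let $X$ be the union of $N$ test links in disjoint tubes, where $N>(n+1)\dim H^1(\R^{n+2}-U;\R)$.
Move $X$ into $U$, carrying along the tubes and the classes $b_j^s$ of the $s$th copy.

By the choice of $N$ there is a non-zero vector $\lambda\in\R^N$ such that all $n+1$ classes $\sum_s\lambda_sb_j^s$ vanish on $\R^{n+2}-U$.
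By Lemma~5.1 their product is zero on $E=\R^{n+2}-(X\cup A)$.
On the other hand, choose $s$ with $\lambda_s\ne0$ and a torus $|w|=\ep<r_1$ in the $s$th tube that misses $A$.
The product has the value $\pm\lambda_s^{n+1}\ne0$ on this torus, a contradiction.

Finally, a polyhedron of dimension at most $n$ has one local part at each point.
Removing a page from $\UB_n$ joins two of the $n+2$ parts along the axis and leaves at most $n+1$ parts everywhere.
\qed

\subsection{A book over a graph is universal exactly when it contains $K_4$}
\noindent

\head{Lemma 5.2.}
Suppose that $\Ga$ contains no subdivision of $K_4$ and that $X$ is a compact subset of the book over $\Ga$.
Then $E=\R^4-X$ is a union of 3 open sets $E_i$ such that every loop in $E_i$ is contractible in $E$.

\pf{Proof.}
Since $K_4$ is 3-valent, $\Ga$ has no $K_4$ minor.
By subdividing edges and adding bridges, make $\Ga$ a connected graph with at least 3 vertices and without loops or multiple edges.
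If $v$ is a cut vertex, take consecutive edges $vu,vw$ from different blocks and draw the edge $uw$ alongside them.
This decreases the number of blocks.
It creates no $K_4$ minor, because the new block consists of two old blocks glued to a triangle along edges.
So we may assume that $\Ga$ is 2-connected.
Then its closed faces are disks.

The dual graph $\Ga^*$ has no $K_4$ minor either, since $K_4$ is self-dual.
An edge-maximal graph without a $K_4$ minor is built from an edge by repeatedly joining a new vertex to both ends of an existing edge \cite[Proposition~7.3.1]{Die}.
Forget multiple edges in $\Ga^*$, complete it to such a graph and fill in the triangles.
The vertices of the resulting complex $\Lambda$ split into 3 classes, with no edge inside a class.
Every connected full subcomplex of $\Lambda$ is contractible.
Indeed, if it is not a point, then the link of its last vertex is a simplex, so this vertex can be collapsed away.

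Colour $\R^4$ by the regions $R_v=(\mbox{infinite cone over the face }v)\times\R$.
Each $R_v$ is homeomorphic to a half-space and meets $X$ only in its boundary, so $R_v\cap E$ is contractible.
Triangulate $E$ so that these sets are subcomplexes.
The regions containing a simplex $\tau$ correspond to one face of $\Ga$, to the faces at an edge or a vertex, or to all faces.
So they span a connected full subcomplex $\Lambda_\tau\subset\Lambda$, and $\Lambda_\rho\subset\Lambda_\tau$ for $\rho>\tau$.
By induction over the dual cells there is a continuous map $\nu:E\to\Lambda$ with $\nu(D(\tau))\subset\Lambda_\tau$.

Let $O_v$ be the preimage of the open star of $v$.
It lies in the union of the open cells $\Int D(\tau)$ with $\tau\subset R_v$, and this union deformation retracts to $R_v\cap E$.
So loops in $O_v$ are contractible in $E$.
The open sets $O_v$ of one class are disjoint, and we let $E_i$ be their union over the $i$th class.
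\qed

\pf{Proof of Theorem 1.5.}
Clearly (i) implies (ii).
A subdivision of $K_4$ in the sphere is the image of the 1-skeleton of the tetrahedron under an orientation-preserving homeomorphism.
By coning and Claim~A.4 the book over it is isotopic to $\UB_2$.
So (iii) implies (i) by Theorem~1.3.

Suppose that (ii) holds and (iii) fails.
By Zeeman's theorem \cite{Zee2}, the complement of the 2-twist-spun trefoil in $S^4$ fibres over the circle with monodromy of order 2, and its fibre $F$ is the punctured lens space $L(3,1)$.
So the complement $E$ in $\R^4$ has a double cover $\tilde E$ that is $F\times S^1$ minus two points.
Take generators $x\in H^1(F;\Z_3)$, $y\in H^1(S^1;\Z_3)$, and let $\beta$ be the Bockstein homomorphism.
Then $\beta x\cdot y\ne0$ in $H^3(F\times S^1;\Z_3)$.
This class stays non-zero on $\tilde E$, since deleting points from a 4-manifold is injective on $H^3$.

Let $\tilde E_i$ be the preimages of the sets from Lemma~5.2.
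Loops in $\tilde E_i$ are contractible in $\tilde E$, so $x$ and $y$ vanish on each $\tilde E_i$.
We finish with the category weight argument of Fadell and Husseini \cite{FH}.
By the Mayer--Vietoris sequence, the restriction of $x$ to $\tilde E_1\cup\tilde E_2$ comes from $H^0(\tilde E_1\cap\tilde E_2;\Z_3)$.
So it lifts to an integral class, and $\beta x$ vanishes on $\tilde E_1\cup\tilde E_2$.
As $y$ vanishes on $\tilde E_3$, we get $\beta x\cdot y=0$ on $\tilde E$, a contradiction.
\qed

%===================================================

\section*{Appendix: standard facts of PL topology}

The statements below can be found in \cite{RS,Zee1}.
A \emph{ball complex} is a finite family of PL balls with disjoint interiors such that the boundary of each ball is a union of other balls of the family.

\head{Claim A.1.}
A homeomorphism between the boundaries of two balls extends to the balls by coning.
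Hence an inclusion-preserving isomorphism of ball complexes is realised by a homeomorphism, which can be chosen to extend a given realisation on a subcomplex.
In particular, the outer half of a cone $v*L$ over a finite complex can be identified with $L\times[0,1]$ so that the ends are identified in the obvious way and the outer half of $v*A$ becomes $A\times[0,1]$ for every subcomplex $A$.

\head{Claim A.2.}
For a simplex $\tau$ of a complex $A$, the \emph{dual cell} $D(\tau,A)$ is the union of the simplices $\hat\tau_0\dots\hat\tau_k$, $\tau\le\tau_0<\dots<\tau_k$, of the barycentric subdivision.
It is a cone $\hat\tau*L(\tau,A)$, where $L(\tau,A)$ is homeomorphic to the link of $\tau$.
Let $A$ be a $d$-manifold near $\hat\tau$.
Then $L(\tau,A)$ has dimension $d-\dim\tau-1$.
It is a sphere if $\tau\not\subset\bd A$, and a ball with the boundary $L(\tau,\bd A)$ otherwise.
For a compact manifold $A$, the cells $D(\tau,A)$ and $D(\tau,\bd A)$ form a ball complex.

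\head{Claim A.3.}
If $Z$ is a polyhedron and $Z\times\R^q$ is a PL manifold, then so is $Z$, and $\bd(Z\times\R^q)=\bd Z\times\R^q$.
The closure of the complement of a $d$-ball in a $d$-sphere is a $d$-ball.
If $F$ is the boundary of a $d$-ball or a \emph{face}, that is a $(d-1)$-ball in this boundary, then attaching $F\times[0,1]$ along $F\times0$ gives a $d$-ball.

\head{Claim A.4.}
(The disk theorem.)
Any orientation-preserving embedding of an $m$-simplex $M\subset\R^m$ into $\R^m$ is obtained from the inclusion by an isotopy of $\R^m$.

%======================================================

\end{document}
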